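\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{enumitem}
\setlist{nosep}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\JIA}{JIA}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
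\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{A short proof of finite generation of the Johnson filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Church, Ershov, and Putman showed that, for the Torelli groups of surfaces and of free groups, the $k^{\text{th}}$ terms of the lower central series and of the Johnson filtration are finitely generated once the genus or rank exceeds a linear function of $k$. We give a short proof that handles both filtrations and all $k$ together. It recovers their range for surfaces and improves their ranges for free groups to $n\geq 2k$.
\end{abstract}

\section{Introduction}

\subsection{The main results}

Write $\Mod_g^b$ for the mapping class group of a compact oriented surface $\Sigma_g^b$ of genus $g$ with $b\in\{0,1\}$ boundary circles. Its \emph{Torelli group} $\cI_g^b$ consists of the mapping classes that act trivially on $\HH_1(\Sigma_g^b;\Z)$. We study the lower central series of $\cI_g^b$, indexed so that $\gamma_1G=G$ and $\gamma_{k+1}G=[\gamma_kG,G]$.

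\para{Finite generation}
For $g\geq3$, the group $\cI_g^b$ is finitely generated by a theorem of Johnson \cite{J3}. The same question stayed open for a long time for its commutator subgroup, or equivalently for the \emph{Johnson kernel} $\cK_g^b$, which is generated by separating twists and contains $\gamma_2\cI_g^b$ with finite index. After Dimca and Papadima \cite{DP} showed that $\HH_1(\cK_g^0;\mathbb{Q})$ has finite dimension for $g\geq4$, Ershov and He \cite{EH} answered it positively for $g\geq12$. Church, Ershov, and Putman \cite{CEP} then obtained the following theorem, of which we give a simpler proof.

\begin{maintheorem}\label{thm:A}
Let $k\geq2$, let $g\geq\max(4,2k-1)$, and let $b\in\{0,1\}$. Then all groups lying between $\gamma_k\cI_g^b$ and $\cI_g^b$ are finitely generated.
\end{maintheorem}

\para{Automorphism groups of free groups}
The analogue of $\cI_g^b$ for the free group $F_n$ is the group $\IA_n$ of automorphisms inducing the identity on $F_n^{\mathrm{ab}}$. Finite generation of $\gamma_k\IA_n$ was established in \cite{EH} for $k=2$ and $n\geq4$, and in \cite{CEP} for $k\geq3$ and $n\geq4k-3$. Our argument gives a larger range.

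\begin{maintheorem}\label{thm:B}
Let $k\geq2$ and $n\geq2k$. Then all groups lying between $\gamma_k\IA_n$ and $\IA_n$ are finitely generated.
\end{maintheorem}

\para{The Johnson filtrations}
Let $J_g^b(k)$ be the kernel of the action of $\Mod_g^b$ on $\pi/\gamma_{k+1}\pi$, where $\pi=\pi_1(\Sigma_g^b)$ and the action is an outer action if $b=0$. Let $\JIA_n(k)$ be the kernel of the action of $\Aut(F_n)$ on $F_n/\gamma_{k+1}F_n$. The standard inclusions $\gamma_k\cI_g^b\subseteq J_g^b(k)$ and $\gamma_k\IA_n\subseteq\JIA_n(k)$ give the following.

\begin{maincorollary}\label{cor:C}
Let $k\geq2$. All groups between $J_g^b(k)$ and $\cI_g^b$ are finitely generated if $g\geq\max(4,2k-1)$, and all groups between $\JIA_n(k)$ and $\IA_n$ are finitely generated if $n\geq2k$.
\end{maincorollary}

\begin{remark}
These statements contain all five main theorems of \cite{CEP}. Theorem~\ref{thm:A} covers their Theorems A--C. Theorem~\ref{thm:B} improves their Theorem D, as well as their Theorem E, which concerns $\JIA_n(k)$ for $n\geq2k+3$. For later work, see \cite{EF} on explicit generators when $k=2$, \cite{Ga} on the abelianization of $\cK_3^b$, and the survey \cite{Ku}.
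\end{remark}

\subsection{Outline of the proof}\label{sec:outline}

\para{Initial reductions}
If $G$ is finitely generated, then so is every subgroup of the nilpotent group $G/\gamma_kG$. Also, capping the boundary maps $\cI_g^1$ onto $\cI_g^0$. We therefore only have to treat the groups $\gamma_k\cI_g^1$ and $\gamma_k\IA_n$.

\para{The strategy}
The overall plan is that of \cite{CEP}, which builds on \cite{DP,EH}. One descends the lower central series of $G$ using the Bieri--Neumann--Strebel (BNS) invariant. A nonzero character of $\gamma_kG/\gamma_{k+1}G$ is nonzero on some element of small support. After it is moved into general position, it is nonzero on enough commuting conjugates of that element to lie in the BNS invariant. Two changes make this plan much shorter to carry out.

\para{Two normalizers}
We work with one conjugacy class at a time, and ask only that its commuting graph be connected. This holds for the elements of a subgroup $P$ as soon as $P$ commutes with a conjugate $P'$ and the two normalizers generate the ambient group. For surfaces, $P$ and $P'$ come from two pieces of a single chain of curves. This replaces the theory of weakly commuting $[n]$-groups in \cite{CEP}, and also the two separate arguments given there for $k=2$.

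\para{Moved letters and used letters}
In \cite{CEP}, an automorphism of $F_n$ is measured by the set of basis elements it involves. That leads to the range $n\geq4k-3$. The better range obtained there for $\JIA_n(k)$ requires an analysis of the images of the higher Johnson homomorphisms by means of trace maps. We instead record two sets: the letters $A$ that an automorphism moves, and the letters $B\supseteq A$ that it uses. Two automorphisms commute if neither moves a letter used by the other, a fact exploited for individual generators in the case $k=2$ of \cite{CEP}. The right measure is thus $|A|+|B|$. Our main new observation is that, for suitable generators of $\IA_n$, taking a commutator raises this number by at most $2$. This gives $n\geq2k$ for the lower central series itself, so the Johnson filtration needs no further work.

\para{Outline}
The BNS invariant is recalled in \S\ref{sec:bns}. A general finite generation criterion is proved in \S\ref{sec:criterion} and applied in \S\ref{sec:proofs}. Apart from textbook material, we assume only the BNS theorem and the classical facts listed in Theorems~\ref{thm:surfacefacts} and~\ref{thm:freefacts}. No result of \cite{CEP} or \cite{EH} is used.

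\para{Conventions}
Maps are composed from right to left. We put $u^f=f^{-1}uf$ and $[u,f]=u^{-1}u^f$. A \emph{commuting path} in a group is a finite sequence of elements in which consecutive terms commute.

\section{Preliminaries on the BNS invariant}\label{sec:bns}

Let $H$ be a group with a finite generating set $Y$. In its Cayley graph, $h$ is joined to $hy$ for $y\in Y$. Given a nonzero homomorphism $\chi\colon H\to\R$, we write $[\chi]\in\Sigma(H)$ if the vertices $h$ with $\chi(h)\geq0$ span a connected subgraph. This condition is independent of $Y$. See \cite{St} for that fact and for this formulation of the next theorem.

\begin{theorem}[{\cite[Theorem B1]{BNS}}]\label{thm:BNS}
Let $H$ be finitely generated and let $[H,H]\subseteq K\subseteq H$ be a subgroup. If $[\chi]\in\Sigma(H)$ for every nonzero $\chi\colon H\to\R$ vanishing on $K$, then $K$ is finitely generated.
\end{theorem}

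The following test is a variant of criteria in \cite{MV,KMM,EH} and \cite[\S5.1]{CEP}. It has a quick direct proof.

\begin{lemma}\label{lem:rays}
Let $X$ be a finite generating set of $H$, let $\chi\colon H\to\R$ be a homomorphism, and let $u\in H$ satisfy $\chi(u)\neq0$. Suppose that for each $x\in X$ there is a commuting path in $H$ from $u$ to $xux^{-1}$ such that $\chi$ is nonzero on all its terms. Then $[\chi]\in\Sigma(H)$.
\end{lemma}

\begin{proof}
Invert the terms on which $\chi$ is negative. Since $\chi(xux^{-1})=\chi(u)$, this reduces us to the case where $\chi$ is positive on all terms. Form the Cayley graph using $X$ together with the terms of the paths. Write $h\sim h'$ if $h$ and $h'$ are joined by a path on which $\chi\geq0$.

Let $h\in H$. If $v$ and $w$ are consecutive terms of one of the commuting paths, then for all large $N$ we have
\[hv^N\sim hv^Nw^N=hw^Nv^N\sim hw^N.\]
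Hence, for $x\in X$ and all large $N$,
\[hu^N\sim h(xux^{-1})^N=hxu^Nx^{-1}\sim hxu^N.\]
As $X$ generates $H$, every $h\in H$ satisfies $hu^N\sim u^N$ for all large $N$. If $\chi(h)\geq0$, we conclude that $h\sim hu^N\sim u^N\sim1$.
\end{proof}

\section{Finite generation for the lower central series}\label{sec:criterion}

Throughout this section, $G$ is a finitely generated normal subgroup of a group $\Gamma$. The vector spaces
\[\cL(k)=(\gamma_kG/\gamma_{k+1}G)\otimes\R\]
are finite-dimensional, and $\Gamma$ acts on them by conjugation. We say that a subset of $\gamma_kG$ \emph{spans} $\cL(k)$ if its image does. The commutator induces an equivariant surjection
\begin{equation}\label{eq:bracket}
\cL(k)\otimes\cL(1)\longrightarrow\cL(k+1).
\end{equation}
So if $U\subseteq\gamma_kG$ spans $\cL(k)$, and for each $u\in U$ we choose a set $X_u\subseteq G$ spanning $\cL(1)$, then the commutators $[u,s]$ with $u\in U$ and $s\in X_u$ span $\cL(k+1)$. It will be important that $X_u$ may depend on $u$.

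\para{Linked elements}
The criterion is phrased in terms of the following notion.

\begin{definition}
An element $u\in\Gamma$ is \emph{linked} if any two $\Gamma$-conjugates of $u$ are joined by a commuting path consisting of $\Gamma$-conjugates of $u$.
\end{definition}

Conjugates of linked elements are linked. To find such elements, we use a form of Putman's connectivity trick \cite{Pu}.

\begin{lemma}\label{lem:normalizers}
Let $P$ and $P'$ be conjugate subgroups of $\Gamma$ that commute elementwise. If their normalizers together generate $\Gamma$, then every $u\in P$ is linked.
\end{lemma}

\begin{proof}
Make the conjugacy class $C$ of $u$ into a graph by joining commuting elements. The sets $C\cap P$ and $C\cap P'$ are nonempty and commute with each other, so they lie in a single component. Each normalizer preserves one of these sets, and hence preserves that component. Thus $\Gamma$ preserves the component. Since $\Gamma$ is transitive on $C$, the graph is connected.
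\end{proof}

\para{General position}
The next lemma is an elementary form of the Zariski irreducibility arguments in \cite{DP,CEP}.

\begin{lemma}\label{lem:generic}
Suppose that $\Gamma$ acts linearly on a real vector space $V$ and is generated by elements acting unipotently. Let $\chi\in V^*$ and $v_1,\dots,v_r\in V$. If for each $i$ there is $f_i\in\Gamma$ with $\chi(v_i^{f_i})\neq0$, then there is a single $f\in\Gamma$ with $\chi(v_i^f)\neq0$ for all $i$.
\end{lemma}

\begin{proof}
Concatenating words for the $f_i$, we find unipotent generators $t_1,\dots,t_\ell$ such that each $f_i$ has the form $f(e)=t_1^{e_1}\cdots t_\ell^{e_\ell}$ with $e\in\Z^\ell$. By unipotence, $\chi(v_i^{f(e)})$ is a polynomial in $e$. None of these $r$ polynomials is zero, so their product is nonzero at some point of $\Z^\ell$.
\end{proof}

\para{The criterion}
We can now state the result that we will apply to both families of groups.

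\begin{theorem}\label{thm:criterion}
Let $G$ be a finitely generated normal subgroup of $\Gamma$, and let $k\geq1$. Assume the following.
\begin{enumerate}
\item The group $\Gamma$ is generated by elements that act unipotently on $\cL(1)$.
\item For $1\leq j<k$, the linked elements lying in $\gamma_jG$ span $\cL(j)$.
\end{enumerate}
Then $\gamma_kG$ is finitely generated.
\end{theorem}

\begin{proof}
By induction, we may suppose that $k\geq2$ and that $H=\gamma_{k-1}G$ has a finite generating set $X$. Let $\chi\colon H\to\R$ be a nonzero homomorphism vanishing on $\gamma_kG$. By Theorem~\ref{thm:BNS}, it suffices to show that $[\chi]\in\Sigma(H)$.

View $\chi$ as a functional on $\cL(k-1)$. Condition 2 provides a linked $u\in H$ with $\chi(u)\neq0$. For each $x\in X$, choose a commuting path of $\Gamma$-conjugates of $u$ from $u$ to $xux^{-1}$. Let $v_1,\dots,v_r\in H$ be all the terms of these paths. Each $v_i$ has a conjugate, namely $u$, on which $\chi$ is nonzero. By \eqref{eq:bracket}, an element that is unipotent on $\cL(1)$ is unipotent on $\cL(k-1)$. Lemma~\ref{lem:generic} therefore gives $f\in\Gamma$ with $\chi(v_i^f)\neq0$ for all $i$. Now apply Lemma~\ref{lem:rays} to the generating set $X^f$, the element $u^f$, and the conjugates of our paths by $f$.
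\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

In each case we need two lemmas. The first says that small elements are linked, and the second says that small elements span $\cL(k)$.

\subsection{The lower central series of $\cI_g^1$}

\noindent\textbf{Notation.}
Let $g\geq4$, and put $\Gamma=\Mod_g^1$, $G=\cI_g^1$, and $V=\HH_1(\Sigma_g^1;\R)$. An \emph{$m$-handle} is a subsurface of the interior of $\Sigma_g^1$ homeomorphic to $\Sigma_m^1$. Up to isotopy, all $m$-handles lie in one $\Gamma$-orbit.

Fix a chain of simple closed curves $c_1,\dots,c_{2g}$, so consecutive curves cross once and all other pairs are disjoint. Let $S_r$ be a regular neighborhood of $c_1\cup\dots\cup c_r$. Then $S_{2m}$ is an $m$-handle, while $S_3$ is a torus with two boundary curves $c_0$ and $c_0'$. We write $T_c$ for the Dehn twist about $c$.

\para{Classical results}
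Part (a) below is Humphries' generating set \cite{Hu}; see \cite{Wa} for surfaces with boundary. The other parts are due to Johnson: see \cite{J1,J3} for (b), \cite{J2,J5} for (c), and \cite{J1,J4,J5} for (d).

\begin{theorem}\label{thm:surfacefacts}
With the notation above, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The twists $T_{c_0},T_{c_1},\dots,T_{c_{2g}}$ generate $\Gamma$.
\item The group $G$ is finitely generated, and it is generated by the $\Gamma$-conjugates of the bounding pair map $T_{c_0}T_{c_0'}^{-1}$.
\item The Johnson homomorphism gives a $\Gamma$-equivariant isomorphism $\cL(1)\cong\bw^3V$. The elements of $G$ supported on a handle $S$ span the subspace $\bw^3\HH_1(S;\R)$.
\item The subgroup $\cK_g^1$ of $G$ contains $\gamma_2G$ with finite index, and it is generated by the twists about the boundaries of $1$-handles and $2$-handles.
\end{enumerate}
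\end{theorem}

\para{Connectivity}
One argument covers both bounding pair maps and elements supported on handles.

\begin{lemma}\label{lem:surfacelinked}
If $3\leq r<g$, then every mapping class supported on $S_r$ is linked.
\end{lemma}

\begin{proof}
Since $2r+2\leq2g$, we can form a regular neighborhood $S'$ of $c_{r+3}\cup\dots\cup c_{2r+2}$. It is disjoint from $S_r$ and from $c_{r+1}$. Let $P$ and $P'$ be the groups of mapping classes supported on $S_r$ and on $S'$. They commute. They are also conjugate: by the braid relations, $T_{c_1}\cdots T_{c_{2g}}$ takes $c_i$ to $c_{i+1}$ for $1\leq i<2g$, so its $(r+2)^{\text{nd}}$ power takes $S_r$ to $S'$.

The twist $T_{c_i}$ lies in $P$ for $0\leq i\leq r$, centralizes $P'$ for $i=r+1$, and centralizes $P$ for $i\geq r+2$. By Theorem~\ref{thm:surfacefacts}(a), Lemma~\ref{lem:normalizers} applies.
\end{proof}

\para{Spanning $\cL(k)$}
The next bound is the one found in \cite[\S6.1]{CEP}. Our proof is a condensed version of theirs.

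\begin{lemma}\label{lem:surfacespan}
For $2\leq k\leq g$, the elements of $\gamma_kG$ that are supported on $k$-handles span $\cL(k)$.
\end{lemma}

\begin{proof}
First let $k=2$, and let $\chi$ be a functional on $\cL(2)$ that kills these elements. The subgroup $\gamma_2G/\gamma_3G$ of $\cK_g^1/\gamma_3G$ is central and has finite index $N$, so the transfer to it is the map $f\mapsto f^N$. Hence $f\mapsto\chi(f^N)$ is a homomorphism $\cK_g^1\to\R$. It kills the generators in Theorem~\ref{thm:surfacefacts}(d), each of which is supported on a $2$-handle. Its restriction to $\gamma_2G$ is $N\chi$, so $\chi=0$.

For the inductive step, let $u\in\gamma_kG$ be supported on a $k$-handle $S$, where $k<g$. Call $s\in G$ \emph{good} if $[u,s]$ is supported on a $(k+1)$-handle. By \eqref{eq:bracket}, it suffices to show that the span $E$ of the good elements is all of $\cL(1)=\bw^3V$.

Choose a $(g-k)$-handle $S'$ disjoint from $S$, and write $V=W\oplus W'$ for the corresponding splitting. Elements of $G$ supported on $S'$ commute with $u$, so $\bw^3W'\subseteq E$ by Theorem~\ref{thm:surfacefacts}(c). Next, let $a,b\in\HH_1(S';\Z)$ have intersection number $1$. They span the homology of a $1$-handle in $S'$. Joining it to $S$ by a band gives a $(k+1)$-handle that contains $S$ and has homology $W\oplus\langle a,b\rangle$. Elements of $G$ supported on this handle are good, so
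\[\bw^3\big(W\oplus\langle a,b\rangle\big)\subseteq E.\]
Such classes $a,b$ span $W'$, and their products $a\wedge b$ span $\bw^2W'$. Indeed, for a symplectic basis $\{a_i,b_i\}$ of $\HH_1(S';\Z)$ one can use the pairs $(a_i,b_i)$, $(a_i+y,b_i)$, and $(a_i,b_i+y)$, where $y\in\{a_j,b_j\}$ and $j\neq i$. Thus $E$ contains all four summands of
\[\bw^3V=\bw^3W\oplus\big(\bw^2W\otimes W'\big)\oplus\big(W\otimes\bw^2W'\big)\oplus\bw^3W'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \S\ref{sec:outline}, it is enough to check the hypotheses of Theorem~\ref{thm:criterion}. The group $G$ is finitely generated. Dehn twists generate $\Gamma$ and act on $V$ as transvections, hence unipotently on $\cL(1)\cong\bw^3V$. The space $\cL(1)$ is spanned by conjugates of an element supported on $S_3$, and for $2\leq j<k$ the space $\cL(j)$ is spanned by conjugates of elements supported on $S_{2j}$. Since $3<g$ and $2j\leq2k-2<g$, all these elements are linked by Lemma~\ref{lem:surfacelinked}.
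\end{proof}

\subsection{The lower central series of $\IA_n$}

\noindent\textbf{Notation.}
Let $n\geq4$. Put $G=\IA_n$, and let $\Gamma=\SAut(F_n)$ be the group of automorphisms with determinant $1$ on $F_n^{\mathrm{ab}}$. Fix a basis $x_1,\dots,x_n$ of $F_n$. For $I\subseteq[n]=\{1,\dots,n\}$, put $F_I=\langle x_i\mid i\in I\rangle$. For distinct $i,j,l$, the following automorphisms fix all basis elements other than $x_i$:
\[L_{ij}\colon x_i\mapsto x_jx_i,\qquad R_{ij}\colon x_i\mapsto x_ix_j,\qquad C_{ij}\colon x_i\mapsto x_j^{-1}x_ix_j,\qquad M_{ijl}\colon x_i\mapsto x_i[x_j,x_l].\]
Evaluating on the basis gives $M_{ilj}=M_{ijl}^{-1}$ and
\begin{gather}
R_{jl}R_{ij}R_{jl}^{-1}=R_{ij}R_{il},\qquad L_{jl}L_{ij}L_{jl}^{-1}=L_{ij}L_{il},\label{eq:steinberg}\\
R_{il}^{-1}C_{ij}R_{il}=C_{ij}M_{ijl}.\label{eq:magnus}
\end{gather}
For instance, both sides of \eqref{eq:magnus} send $x_i$ to $x_j^{-1}x_ix_l^{-1}x_jx_l$.

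\para{Classical results}
Part (a) below is due to Nielsen \cite{Ni} and part (b) to Magnus \cite{Ma}. For part (c), see \cite{Ba,Fo}.

\begin{theorem}\label{thm:freefacts}
With the notation above, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The elements $L_{ij}$ and $R_{ij}$ generate $\Gamma$.
\item The elements $C_{ij}$ and $M_{ijl}$ generate $G$.
\item There is a $\Gamma$-equivariant isomorphism $G^{\mathrm{ab}}\cong\Hom(\Z^n,\bw^2\Z^n)$, where $\Z^n=F_n^{\mathrm{ab}}$.
\end{enumerate}
\end{theorem}

\para{The size of an automorphism}
We now make precise the count described in \S\ref{sec:outline}.

\begin{definition}
For $A\subseteq B\subseteq[n]$, let $P(A,B)$ be the group of $f\in\Gamma$ that satisfy $f(F_B)=F_B$ and fix $F_{[n]\setminus A}$ pointwise. The \emph{size} of $u\in\Gamma$ is the least value of $|A|+|B|$ such that some $\Gamma$-conjugate of $u$ lies in $P(A,B)$.
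\end{definition}

The group $P(A,B)$ grows with $A$ and with $B$. It has two further properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $A\cap B'=A'\cap B=\emptyset$, then $P(A,B)$ and $P(A',B')$ commute.
\item An element $s\in P(\{i\},\{i\}\cup D)$ normalizes $P(A,B)$ provided that
\[(i\notin B\ \text{ or }\ D\subseteq B)\qquad\text{and}\qquad(i\in A\ \text{ or }\ D\cap A=\emptyset).\]
\end{enumerate}
For (P1), let $f\in P(A,B)$ and $f'\in P(A',B')$. Then $f'$ fixes $F_B$ pointwise and $f$ fixes $F_{B'}$ pointwise. So $ff'$ and $f'f$ both agree with $f$ on $F_A$, agree with $f'$ on $F_{A'}$, and fix the remaining basis elements. For (P2), the first condition ensures that $s$ preserves $F_B$, and the second that it preserves $F_{[n]\setminus A}$.

\para{Connectivity}
The next lemma is the counterpart of Lemma~\ref{lem:surfacelinked}.

\begin{lemma}\label{lem:freelinked}
If $r<n$ is odd, then every element of size at most $r$ is linked.
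\end{lemma}

\begin{proof}
After conjugating the element and enlarging $B$, we may assume that it lies in $P=P(A,B)$ with $|A|+|B|=r$. As $r$ is odd, there is some $p\in B\setminus A$. As $r<n$, we can choose $A'\subseteq[n]\setminus B$ with $|A'|=|A|$ and an index $z\notin B\cup A'$. Put
\[B'=A'\cup\{z\}\cup\big(B\setminus(A\cup\{p\})\big)\qquad\text{and}\qquad P'=P(A',B').\]
By (P1), the groups $P$ and $P'$ commute. Since $|B'|=|B|$, they are conjugate under a permutation of the basis. Inverting one basis element if necessary, we can take the conjugator in $\Gamma$.

Let $\Delta$ be the subgroup generated by the normalizers of $P$ and $P'$. Write $i\to j$ if $L_{ij},R_{ij}\in\Delta$. By \eqref{eq:steinberg}, this relation is transitive on distinct indices. Property (P2) gives
\begin{itemize}
\item $i\to p$ for all $i\neq p$, using $P$ and the fact that $p\in B\setminus A$;
\item $p\to j$ for all $j\notin A'\cup\{p\}$, using $P'$ and the fact that $p\notin B'$;
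\item $z\to j$ for all $j\in A'$, using $P$ and the fact that $z\notin B$.
\end{itemize}
The second item includes $p\to z$, so with the third it yields $p\to j$ for all $j\neq p$. With the first, this yields $i\to j$ for all $i\neq j$. Thus $\Delta=\Gamma$, and Lemma~\ref{lem:normalizers} applies.
\end{proof}

\para{Spanning $\cL(k)$}
It remains to control size under taking commutators.

\begin{lemma}\label{lem:freespan}
For $k\geq1$, the elements of $\gamma_kG$ of size at most $2k+1$ span $\cL(k)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:freefacts}(b) and \eqref{eq:magnus}, the group $G$ is generated by $\Gamma$-conjugates of the elements $C_{ij}\in P(\{i\},\{i,j\})$. These have size at most $3$, which settles the case $k=1$.

Now let $u\in\gamma_kG$ have size $r$, and call $s\in G$ \emph{good} if $[u,s]$ has size at most $r+2$. By \eqref{eq:bracket} and induction, it suffices to show that the good elements generate $G$. This assertion is invariant under conjugating $u$, so assume that $u\in P(A,B)$ with $|A|+|B|=r$. Let $s$ be $C_{ij}$ or $M_{ijl}$, and let $D$ be $\{j\}$ or $\{j,l\}$ accordingly. Thus $s\in P(\{i\},\{i\}\cup D)$.

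\smallskip
\emph{Case 1: $i\in A$ or $D\cap A=\emptyset$.} By (P2), the element $s$ normalizes $P(A,B\cup D)$. This group contains $u$, so it contains $[u,s]$. Since $|D|\leq2$, the element $s$ is good.

\smallskip
\emph{Case 2: at most one index in $\{i\}\cup D$ lies outside $B$.} Both $u$ and $s$ belong to $P(A\cup\{i\},B\cup\{i\}\cup D)$. Each of $A$ and $B$ has gained at most one index, so $s$ is good.

\smallskip
\emph{Case 3: neither case above applies.} Then one index of $D$ lies in $A$, and two other indices of $s$ lie outside $B$. Replacing $s$ by its inverse if necessary, we have $s=M_{ijl}$ with $j\in A$ and $i,l\notin B$. By Case 2, the element $C_{ij}$ is good. By (P1), the element $R_{il}$ commutes with $u$. Therefore
\[[u,C_{ij}^{R_{il}}]=[u,C_{ij}]^{R_{il}},\]
so $C_{ij}^{R_{il}}$ is good as well. By \eqref{eq:magnus}, these two good elements generate a group containing $s$.
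\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We again check the hypotheses of Theorem~\ref{thm:criterion}. By Theorem~\ref{thm:freefacts}, the group $G$ is finitely generated, and $\Gamma$ is generated by elements that act on $\Z^n$ as elementary matrices, hence unipotently on $\cL(1)$. For $1\leq j<k$, Lemma~\ref{lem:freespan} shows that $\cL(j)$ is spanned by elements of size at most $2k-1$. Since $2k-1<n$, these are linked by Lemma~\ref{lem:freelinked}.
\end{proof}

\end{document}
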